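\documentclass[11pt,leqno]{amsart}
\usepackage{enumerate,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\frac}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I_\mu}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Iin}{\one_{\rm in}}
\newcommand{\Iout}{\one_{\rm out}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $H=-\Delta+V$ act on $L^2(\R^4)$, where $V$ is real and $|V(x)|\les\la x\ra^{-\beta}$. For every $\beta>\f52$, and every behavior of $H$ at zero energy, we find the exact set of $p\in[1,\infty]$ for which the low energy part of the wave operators is bounded on $L^p(\R^4)$. This classification was known for $\beta>8$ in the eigenvalue case and for $\beta>10$ in the resonant case. We show that it is false for $\beta=\f52$. At high energy, the wave operators differ from their first Born approximation by an operator bounded on every $L^p$. The classification therefore holds for the full wave operators if $V$ has half a derivative in a weighted $L^2$ space, and for $\f65<p<6$ with no smoothness at all.
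\end{abstract}

\title[Wave operators under optimal decay]{On the $L^p$ boundedness of four-dimensional wave operators under the optimal decay condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines how fast a potential on $\R^4$ must decay for the $L^p$ theory of wave operators to hold. Goldberg and Green \cite{GG} proved that if zero is an eigenvalue but not a resonance, the wave operators are bounded on $L^p(\R^4)$ for $1\le p<4$, and for $1\le p<\infty$ under an orthogonality condition. They assumed $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>6$, together with
\begin{equation}\label{Vfour}
\mathcal F\big(\la\cdot\ra^{2\sigma}V\big)\in L^{3/2}(\R^4)\quad\text{for some }\sigma>\tfrac23.
\end{equation}
We prove the sharp form of this theorem, and its analogue for every other type of threshold, for all $\beta>\f52$. The exponent $\f52$ is optimal.

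Let $H_0=-\Delta$ and $H=H_0+V$, with $V$ real and $\beta>2$. Then $H$ has finitely many eigenvalues, none of them positive. The wave operators
$$W_\pm=s\text{-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$$
are isometries of $L^2$ onto the range of $P_{ac}(H)$, see \cite{agmon}. We call an operator bounded on $L^p$ if it satisfies the $L^p$ estimate on $L^2\cap L^p$.

Write $\cN$ for the space of bounded solutions of $H\psi=0$ that tend to zero at infinity. Zero is regular if $\cN=\{0\}$, and is a resonance if $\cN\not\subset L^2$. The zero energy eigenspace is $\cN\cap L^2$, and $P_e$ is the orthogonal projection onto it.

The $L^p$ theory begins with Yajima \cite{Y1,Y2}, who obtained the range $1\le p\le\infty$ in dimensions $n\ge3$ when zero is regular. For $n=3$ the hypotheses were greatly weakened by Beceanu \cite{Bec} and Beceanu and Schlag \cite{BS}. For $n=4$ and a threshold eigenvalue, Jensen and Yajima \cite{JY} obtained $\f43<p<4$, which was extended in \cite{GG}. Yajima \cite{Y3} proved that the orthogonality condition of \cite{GG} is necessary for $p>4$, and that a resonance allows $1<p\le2$ and no larger $p$. He assumed $\la x\ra^{3+}V$ or $\la x\ra^{4+}V\in L^1\cap L^4$. Erdo\u{g}an, Green and LaMaster \cite{EGL} gave a sufficient condition for $p=\infty$. Most recently, Cheng, Miao and Yao \cite{CMY} completed the low energy classification, for $\beta>8$ in the eigenvalue case and $\beta>10$ in the resonant case. Apart from Yajima's theorem for small potentials \cite{Y1}, the four-dimensional results known to us all need at least $\beta>6$, even when zero is regular.

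The interest of such bounds comes from the identity
\begin{equation}\label{intertwine}
f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*,
\end{equation}
which transfers dispersive and multiplier estimates from $H_0$ to $H$.

Since $W_+f=\overline{W_-\bar f}$, we discuss only $W=W_-$. Fix a real $\chi\in C_c^\infty(\R)$ equal to one near zero. Let $W_1$ be the first Born term, the part of $W$ that is linear in $V$.

\begin{theorem}\label{thm:main}
Assume that $|V(x)|\les\la x\ra^{-\beta}$ for some $\beta>\f52$. The set $\mathcal P$ of $p\in[1,\infty]$ for which $W\chi(H_0)$ is bounded on $L^p(\R^4)$ is
\begin{enumerate}[i)]
\item $(1,2]$, if zero is a resonance;
\item $[1,4)$, if there is no resonance and $\int xV\psi\,dx\ne0$ for some $\psi\in\cN$;
\item $[1,\infty)$, if neither of these occurs and $\int hV\psi\,dx\ne0$ for some $\psi\in\cN$ and some harmonic quadratic form $h$;
\item $[1,\infty]$ in all other cases, including the regular one.
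\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:high}
Under the same assumption, $(W-I-W_1)(I-\chi(H_0))$ is bounded on $L^p(\R^4)$ for all $1\le p\le\infty$. Thus $W$ is bounded on $L^p$ if and only if $p\in\mathcal P$ and $W_1(I-\chi(H_0))$ is bounded on $L^p$. The last condition holds in each of the following cases:
\begin{enumerate}[a)]
\item $\f65<p<6$;
\item $1\le p\le\infty$ and $\la x\ra^s(1-\Delta)^{1/4}V\in L^2$ for some $s>\f12$;
\item $1\le p\le\infty$ and \eqref{Vfour} holds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $2<\beta\le\f52$. There is a real $V$ with $|V(x)|\les\la x\ra^{-\beta}$ such that $W\chi(H_0)$ is unbounded on $L^p$ for $1\le p\le\f8{2\beta+3}$. One can arrange that zero is regular, or that $\cN\neq\{0\}$ is of any one of the four types in Theorem~\ref{thm:main}.
\end{theorem}

The four ranges in Theorem~\ref{thm:main} are those found in \cite{GG,Y3,CMY}; what is new there is the hypothesis. Case c) of Theorem~\ref{thm:high} contains the theorem of \cite{GG}. The half derivative in b) cannot be lowered. For each $\alpha<\f12$ there is a compactly supported $C^\alpha$ potential for which the $L^\infty$ bound fails at high energy \cite{GV,EGG}.

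For $\lambda>0$ write $G_{\pm\lambda}=(H_0-\lambda^2\mp i0)^{-1}$, and let $G_0=H_0^{-1}$. Put
$$E_\lambda=\f{\lambda}{\pi i}(G_\lambda-G_{-\lambda}),\qquad M_\lambda=I+VG_\lambda .$$
By Agmon's theory \cite{agmon}, $M_\lambda$ is invertible on $L^{2,s}=\la x\ra^{-s}L^2$ for $\lambda>0$ and $s$ slightly larger than $\f12$. The stationary formulas for $W$ and its transpose are
\begin{equation}\label{stat}
W=I-\int_0^\infty G_\lambda M_\lambda^{-1}VE_\lambda\,d\lambda,\qquad
W^t=\int_0^\infty E_\lambda M_\lambda^{-1}\,d\lambda ,
\end{equation}
and $W_1=-\int_0^\infty G_\lambda VE_\lambda\,d\lambda$.

The arguments in \cite{GG,CMY} estimate the $\lambda$ integral first and then integrate absolute values against $V$. Our potentials need not be integrable, and we use orthogonality in the spatial variable instead. The main new tool is Lemma~\ref{lem:cone}, a sharp estimate for waves generated on a light cone. It reduces the problem to inverting $M_\lambda$ in weighted Wiener spaces. The use of Wiener algebras for this purpose goes back to \cite{BG,Bec,BS}, and the finite rank reduction at zero is a version of the one in \cite{JN}.

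Section~\ref{sec:prelim} states the frequency localized bounds that we need and collects the tools. Section~\ref{sec:main} proves these bounds and Theorems~\ref{thm:main} and~\ref{thm:high}, leaving two integral estimates to Appendix~\ref{sec:app}. Section~\ref{sec:sharp} contains the counterexample.

\section{Preliminary Steps}\label{sec:prelim}

Except in Section~\ref{sec:sharp} we assume, as we may, that $\beta=\f52+2\eps$ with $0<\eps<\f14$. We write $(f,h)=\int fh$, and $N$ denotes an arbitrarily large exponent. Let $B_R=\{|x|<R\}$, $A_1=B_1$, and $A_R=B_R\setminus B_{R/2}$ for dyadic $R\ge2$.

The kernels of $G_\lambda$ and $E_\lambda$ are the functions
$$G_\lambda(r)=\f{i\lambda}{8\pi r}H_1^{(1)}(\lambda r),\qquad E_\lambda(r)=\f{\lambda^2}{4\pi^2r}J_1(\lambda r)$$
of $r=|x-y|$. The standard symbol estimates for Bessel functions \cite{Wat} give, for $\Phi\in C_c^\infty(0,\infty)$ and $\mu>0$,
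\begin{align}
\Phi(\lambda/\mu)G_\lambda(r)&=\int e^{i\lambda(s+r)}k(s,r)\,ds,& |k|&\les\f{\la\mu r\ra^{1/2}}{r^2}\,\f{\mu}{\la\mu s\ra^{N}},\label{Gker}\\
\Phi(\lambda/\mu)E_\lambda(r)&=\sum_\pm\int e^{i\lambda(s\pm r)}k_\pm(s,r)\,ds,& |k_\pm|&\les\f{\mu^3}{\la\mu r\ra^{3/2}}\,\f{\mu}{\la\mu s\ra^{N}}.\label{Eker}
\end{align}
The same holds for $r\la\mu r\ra^{-1}\partial_rG_\lambda$ and for $\mu^{-1}\partial_rE_\lambda$, respectively. Also
\begin{equation}\label{Gexp}
G_\lambda(r)-G_0(r)=\lambda^2\Big(\gamma(\lambda)-\f{\log r}{8\pi^2}+e(\lambda r)\Big),\qquad \gamma(\lambda)=c_0-\f{\log\lambda}{8\pi^2}+\f{i}{16\pi},
\end{equation}
where $c_0\in\R$ and $|e^{(k)}(u)|\les u^{1-k}$ for $u\les1$. We use the estimates of Agmon and H\"ormander \cite{AH}: if $g$ is supported in a ball of radius $R$ and $\lambda R,\lambda S\gtrsim1$, then
\begin{equation}\label{AH}
\|\hat g\|_{L^2(|\xi|=\lambda)}\les R^{1/2}\|g\|_2,\qquad \|G_\lambda g\|_{L^2(B_S)}\les\lambda^{-1}(RS)^{1/2}\|g\|_2 .
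\end{equation}

Choose $\Phi\in C_c^\infty(\f12,2)$ with $\sum_\mu\Phi(\lambda/\mu)=1$, the sum being over dyadic $\mu$, and put $\Phi_\mu=\Phi(|\nabla|/\mu)$. Theorems~\ref{thm:main} and~\ref{thm:high} will be deduced from the following bounds.

\begin{prop}\label{prop:main}
There are $\mu_0,\mu_1,\delta>0$ with the following properties.
\begin{enumerate}[i)]
\item If $\Psi\in C_c^\infty(0,\infty)$, then $W\Psi(|\nabla|)$ and $W_1\Psi(|\nabla|)$ are bounded on $L^1$ and $L^\infty$.
\item Let $\kappa=0$ if there is no resonance, and otherwise let $\kappa(\lambda)=(\gamma(\lambda)+c_1)^{-1}$ with a suitable $c_1\in\R$. Put
$$Zf(x)=\int_0^\infty G_\lambda(|x|)\,\lambda^{-2}\kappa(\lambda)\,(E_\lambda f)(0)\,d\lambda .$$
For $\mu\le\mu_0$, $\|Z\Phi_\mu\|_{1\to1}\les1$ and $\|(W-I+Z)\Phi_\mu\|_{1\to1}\les\mu^\eps$.
\item If there is no resonance, there is a bounded operator $D_0$ on $L^1$ such that $\|\Phi_\mu(W^t-D_0)f\|_1\les\mu^{\eps/2}\|f\|_1$ for $\mu\le\mu_0$ and all $f\in C_c$ orthogonal to $\cN$.
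\item For $\mu\ge\mu_1$ and $p=1,\infty$,
$$\|(W-I-W_1)\Phi_\mu\|_{p\to p}\les\mu^{-\delta},\qquad\|W_1\Phi_\mu\|_{p\to p}\les\mu^{1/2}\log\mu .$$
\end{enumerate}
\end{prop}

For a source $F(\lambda)$ on $\R^4$ write
$$\cI F=\int_0^\infty\Phi(\lambda/\mu)\,G_{\pm\lambda}F(\lambda)\,d\lambda .$$
Our estimates for $\cI$ hold for both signs and for any smooth cutoff in place of $\Phi$. By \eqref{stat}, $(W-I)\Phi_\mu\delta_y=-\cI(M_\lambda^{-1}VE_\lambda\delta_y)$, while $\Phi_\mu W^tf$ is a sum of two terms of the form $\mu\,\cI(M_\lambda^{-1}f)$. So everything reduces to $L^1$ bounds for $\cI F$. For point sources, \eqref{Gker} and its version for $\partial_rG_\lambda$ give
\begin{equation}\label{point}
\|\cI(e^{i\lambda\tau}\delta_z)\|_1\les\mu^{-1}\la\mu\tau\ra^{3/2},\qquad
\|\cI(e^{i\lambda\tau}(\delta_z-\delta_0))\|_1\les|z|\la\mu\tau\ra^{3/2}.
\end{equation}
For sources on a light cone, we can do much better than to superpose these bounds.

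\begin{lemma}\label{lem:cone}
Let $\mu R\ge1$, $g\in L^2(B_R)$, $y\in\R^4$, $\rho(x)=|x-y|$ and $\varphi=\pm\rho$. For $t\in\R$ put $d=R+|t-\varphi(0)|$ and
$$v(t)=\int\Phi(\lambda/\mu)G_\lambda\big(e^{i\lambda(\varphi-t)}g\big)\,d\lambda,\qquad
\omega(t,x)=\min\Big\{1,\ \f{|t^2-\rho(x)^2|}{(R+|y|)\,d}+\f1{\mu R}\Big\}.$$
Then
\begin{align}
\|\omega(t)^{1/2}v(t)\|_2&\les\mu^{-1}\|g\|_2,\label{coneL2}\\
\|\cI(e^{i\lambda(\varphi-t)}g)\|_1&\les\mu^{-1}R^{1/2}d^{3/2}\log(2\mu R)\,\|g\|_2.\label{coneL1}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{sec:app}. We next describe $\cN$. The moments in Theorem~\ref{thm:main} converge because each one that vanishes improves the decay of $\psi$.

\begin{lemma}\label{lem:decay}
Let $\psi\in\cN$ and $\ell\in\{0,1,2\}$, and suppose $(h,V\psi)=0$ for all harmonic polynomials $h$ of degree less than $\ell$. Then $|\psi(x)|\les\la x\ra^{-2-\ell}$, and
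$$\psi(x)=|x|^{-2-2\ell}Y_\ell(x)+O(|x|^{-\beta-\ell})\quad\text{as }|x|\to\infty .$$
Here $Y_\ell$ is a homogeneous harmonic polynomial of degree $\ell$, which is zero exactly when $(h,V\psi)=0$ for all harmonic $h$ of degree $\ell$.
\end{lemma}

\begin{proof}
By Liouville's theorem $\psi=-G_0V\psi$. Iterating this identity gives $|\psi|\les\la x\ra^{-2}$, and then $|\nabla\psi|\les\la x\ra^{-3}$. Suppose $|F|\les\la z\ra^{-a}$ with $4+k<a<5+k$. Expanding $|x-z|^{-2}$ in zonal harmonics on $|z|<|x|/2$ gives
$$G_0F(x)=\sum_{j\le k}|x|^{-2-2j}Y_j(x)+O(|x|^{2-a}),$$
where the coefficients of $Y_j$ are nonzero multiples of the harmonic moments of $F$ of degree $j$. If $|\psi|\les\la x\ra^{-2-\ell}$, apply this to $F=-V\psi$ with $k=\ell$ and $a=\beta+2+\ell$ to get the stated expansion. If moreover $Y_\ell=0$, apply it again with $k=\ell+1$ and $a=2\beta+\ell$ to get $|\psi|\les\la x\ra^{-3-\ell}$. Induction on $\ell$ finishes the proof.
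\end{proof}

In particular $\psi\in L^2$ if and only if $\int V\psi=0$. Moreover, Theorem~\ref{thm:main} is equivalent to the following statement:
\begin{equation}\label{restate}
(1,2]\subset\mathcal P;\qquad 1\in\mathcal P\iff\cN\subset L^2;\qquad\text{for }p>2,\ \ p\in\mathcal P\iff\cN\subset L^{p'} .
\end{equation}

Since $-(\psi,V\psi)=\|\nabla\psi\|_2^2$ for real $\psi\in\cN$, we may choose a real basis of $\cN$ with $(\psi_i,V\psi_j)=-\delta_{ij}$. Put $\Pi F=-\sum_j(\psi_j,F)V\psi_j$. Let $\cM_k$ be the space of measures $\nu$ with $\int\la w\ra^{-k}d|\nu|<\infty$.

\begin{lemma}\label{lem:inverse}
Let $T=VG_{\lambda_0}$ if $\lambda_0>0$, and $T=VG_0+\Pi$ if $\lambda_0=0$. Then $T$ and $(I+T)^{-1}$ are bounded on $\cM_0$ and on $\cM_{3/2}$.
\end{lemma}

\begin{proof}
We have $|T(z,w)|\les\la z\ra^{-\beta}(|z-w|^{-2}+|z-w|^{-3/2})$. Hence
$$\int\la z\ra^{-k}|T(z,w)|\,dz\les\la w\ra^{-\min(3/2,\,k+\eps)},\qquad0\le k\le\tfrac32 .$$
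So $T$ is bounded on both spaces, and a power of $T$ maps $\cM_{3/2}$ to $\cM_0$. By Young's inequality, $T$ maps $\cM_0\to L^1\cap L^{3/2}\to L^1\cap L^3\to\la z\ra^{-\beta}L^\infty$. Thus, with $s=\f12+\eps$, some power $T^n$ maps $\cM_{3/2}$ into $\cM_0\cap L^{2,s}$. Also $L^{2,s}\subset\cM_{3/2}$. In view of
$$(I+T)^{-1}=\sum_{j<2n}(-T)^j+T^n(I+T)^{-1}T^n,$$
it suffices to invert $I+T$ on $L^{2,s}$. For $\lambda_0>0$ this is Agmon's theorem. For $\lambda_0=0$ the operator $T$ is compact on $L^{2,s}$. If $(I+T)F=0$, pair with $\psi_j$ and use $(\psi_j,M_0F)=0$ to get $\Pi F=0$. Then $F=V\psi$ with $\psi=-G_0F\in\cN$, so $F=\Pi F=0$.
\end{proof}

\section{Main Estimates for $W\Phi_\mu$}\label{sec:main}

\subsection{Estimates at bounded energies}
Fix $\lambda_0\ge0$ and a dyadic $\eta\le1$. If $\lambda_0=0$ let $J=[\eta/2,2\eta]$. Otherwise assume $\eta\le\lambda_0/4$ and let $J=[\lambda_0-\eta,\lambda_0+\eta]$. Let $X$ be the Banach space of sources
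$$F(\lambda)=\iint e^{i\lambda\tau}\delta_w\,d\nu(\tau,w),\quad\lambda\in J,\qquad
\|F\|_X=\inf_\nu\iint\Big(1+\f{\eta|\tau|}{\la\eta w\ra}\Big)^{3/2}d|\nu| .$$
Let $\cA$ be the Banach algebra of scalar functions $\int e^{i\lambda\tau}d\nu(\tau)$ on $J$, normed in the same way with the weight $(1+\eta|\tau|)^{3/2}$. Then $X$ is an $\cA$-module. Also $\|c\|_\cA\les1$ if $|c^{(k)}|\les\eta^{-k}$ for $k\le3$ on an $\eta/4$-neighborhood of $J$. To bound an operator on $X$ it suffices to test it on $e^{i\lambda\tau}\delta_w$. Put $K_{\pm\lambda}=V(G_{\pm\lambda}-G_{\pm\lambda_0})$.

\begin{lemma}\label{lem:X}
Uniformly in $\eta$, the operators $T$ and $(I+T)^{-1}$ are bounded on $X$, and $\|K_{\pm\lambda}\|_{X\to X}\les\eta^{2\eps}$. If $\lambda_0=0$, then also
\begin{equation}\label{pairing}
\|(\psi_j,K_\lambda F)\|_\cA\les\eta^2\log(2/\eta)\,\|F\|_X .
\end{equation}
\end{lemma}

\begin{proof}
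The first claim follows from Lemma~\ref{lem:inverse}, because $\la\eta w\ra^{-3/2}\approx\min(1,\eta^{-3/2}\la w\ra^{-3/2})$. On $J$ we can write $G_\lambda(r)-G_{\lambda_0}(r)=\int e^{i\lambda s}d\nu_r(s)$ with
$$\int\Big(1+\f{\eta|s|}{\la\eta r\ra}\Big)^{3/2}d|\nu_r|\les b(r):=\f{\eta}{r^{1/2}\la\eta r\ra}.$$
For $\eta r\ge1$ this follows from \eqref{Gker}, taking the two terms separately. For $\eta r\le1$ it follows from $|\partial_\lambda^kG_\lambda(r)|\les\eta^{1-k}r^{-1/2}$, $k\ge1$. Therefore
$$\|K_\lambda e^{i\lambda\tau}\delta_w\|_X\les\int|z|^{-\beta}b(|z-w|)\Big(1+\f{\eta|\tau|+\la\eta(z-w)\ra}{\la\eta z\ra}\Big)^{3/2}dz .$$
Rescale $z$ by $\eta$ and put $r=|z-\eta w|$. The integral is then at most a constant times
$$\eta^{\beta-5/2}\int\f{1}{|z|^\beta r^{1/2}\la r\ra}\Big(1+\f{\la r\ra^{3/2}}{\la z\ra^{3/2}}+\f{|\eta\tau|^{3/2}}{\la z\ra^{3/2}}\Big)dz\les\eta^{2\eps}\Big(1+\f{|\eta\tau|^{3/2}}{\la\eta w\ra^{3/2}}\Big),$$
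since $\f52<\beta<3$. The bound for $K_{-\lambda}$ follows by conjugation.

If $\lambda_0=0$, then by \eqref{Gker} and \eqref{Gexp} we may take instead $b(r)=\eta^2\la\eta r\ra^{-3/2}\log(2+\f1{\eta r})$. As $|V\psi_j|\les\la z\ra^{-\beta-2}$ and $\beta+2>4$,
$$\int|V\psi_j(z)|\,b(|z-w|)\big(\la\eta\tau\ra+\la\eta(z-w)\ra\big)^{3/2}dz\les\eta^2\log(2/\eta)\Big(1+\f{\la\eta\tau\ra^{3/2}}{\la\eta w\ra^{3/2}}\Big).$$
This is \eqref{pairing}.
\end{proof}

Now suppose either that $\lambda_0=0$ and $\mu=\eta$, or that $\lambda_0>0$, $\mu=1$, and constants may depend on $\eta$. Suppose that the cutoff in $\cI$ is supported in $J$. Write
$$[F]=\mu\|\cI F\|_1,\qquad\Iin=\one_{B_{1/\mu}},\qquad\Iout=1-\Iin .$$
For $c\in\cA$ and $h$ independent of $\lambda$, \eqref{point} gives
\begin{equation}\label{easy}
\begin{gathered}
[\Iin F]\les\|F\|_X,\qquad[c\,h]\les\|c\|_\cA\|h\|_{\cM_0},\\
\big[c\,\big(h-(1,h)\delta_0\big)\big]\les\mu^\eps\|c\|_\cA\big\||z|^\eps h\big\|_1 .
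\end{gathered}
\end{equation}

\begin{lemma}\label{lem:outer}
$[\Iout VG_{\pm\lambda}F]\les\mu^{\beta-2}\|F\|_X$.
\end{lemma}

\begin{proof}
Let $F=e^{i\lambda\tau}\delta_w$ and $\rho=|z-w|$. Where $\rho\le1/\mu\le|z|$ we have $|V(z)|\les\mu^\beta\la\mu w\ra^{-\beta}$. By \eqref{Gker} and \eqref{point}, this region contributes at most $\mu^{\beta-2}\la\mu w\ra^{-\beta}\la\mu\tau\ra^{3/2}$.

On $A_R\cap\{\rho>1/\mu\}$ with $R>1/\mu$, \eqref{Gker} writes the source as $\int e^{i\lambda(\tau\pm s\pm\rho)}g_s\,ds$, where
$$\|g_s\|_2\les\mu^{1/2}R^{2-\beta}(R+|w|)^{-3/2}\,\mu\la\mu s\ra^{-N}.$$
By \eqref{coneL1}, this region contributes at most
$$\mu^{1/2}R^{5/2-\beta}\log(2\mu R)\Big(1+\f{|\tau|}{R+|w|}\Big)^{3/2}.$$
Sum over dyadic $R>1/\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} i)]
Let $\lambda_0>0$. By Lemma~\ref{lem:X}, $M_\lambda=I+T+K_\lambda$ is invertible on $X$ for small $\eta$. By a partition of unity we may assume that $\Psi$ is supported in the corresponding interval $J$. By \eqref{easy} and Lemma~\ref{lem:outer}, $[VG_{\pm\lambda}F]\les\|F\|_X$. So if $f=\delta_y$ or $f=VE_\lambda\delta_y$, then $\|f\|_X+[f]+[VG_\lambda f]\les1$ uniformly in $y$. Since $M_\lambda^{-1}f=f-VG_\lambda M_\lambda^{-1}f$, also $[M_\lambda^{-1}f]\les1$. These are the required bounds.
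\end{proof}

\subsection{Estimates near zero energy}
Here $\lambda_0=0$ and $\eta=\mu$ is small. By Lemma~\ref{lem:X},
\begin{equation}\label{D}
D_\lambda:=(M_\lambda+\Pi)^{-1}=D_0+O(\mu^{2\eps})\quad\text{on }X,\qquad D_0:=(M_0+\Pi)^{-1}.
\end{equation}
Note that $D_0V\psi_j=V\psi_j$. Define
$$\Xi_{ij}(\lambda)=(\psi_i,K_\lambda D_\lambda V\psi_j),\qquad m_i=\int V\psi_i,$$
$$C_{ij}=-\f1{8\pi^2}\iint V\psi_i(z)\log|z-w|\,V\psi_j(w)\,dz\,dw .$$
The remainder in \eqref{Gexp} satisfies $\|e(\lambda r)\|_\cA\les(\mu r)^\eps$ for all $r$; for $\mu r\ge1$ use $\|G_\lambda(r)\|_\cA\les\mu^2$, which follows from \eqref{Gker}. Since $\la z\ra^\eps V\psi_j\in L^1$, \eqref{pairing} and \eqref{D} give
$$\Xi=\lambda^2\big(\gamma(\lambda)\,mm^t+C+O_\cA(\mu^\eps)\big).$$

The matrix $C$ is real, and positive definite on $m^\perp$. Indeed, if $\psi\in\cN$ is real and $\int V\psi=0$, then $u=-\f1{8\pi^2}\log|\cdot|*V\psi$ tends to zero with its gradient and solves $\Delta u=\psi$. Hence $(V\psi,u)=(\Delta\psi,u)=\|\psi\|_2^2$.

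Let $\Gamma=(\gamma\,mm^t+C)^{-1}$. If there is no resonance, then $m=0$ and $\Gamma$ is constant. Otherwise the Schur complement of the block $m^\perp$ is $|m|^2(\gamma+c_1)$ with $c_1\in\R$, and the entries of $\Gamma$ are affine functions of $\kappa=(\gamma+c_1)^{-1}$. As $\operatorname{Im}\gamma$ is a nonzero constant, $|\kappa^{(k)}|\les\lambda^{-k}$. In both cases
\begin{equation}\label{Xi}
\|\Gamma\|_\cA\les1,\qquad m^t\Gamma m=\kappa,\qquad\Xi^{-1}=\lambda^{-2}\big(\Gamma+O_\cA(\mu^\eps)\big).
\end{equation}

Given $f\in X$, define a vector $c(\lambda)$ and a source $F$ by
\begin{equation}\label{solve}
(\Xi c)_i=(\psi_i,f-K_\lambda D_\lambda f),\qquad F=D_\lambda\Big(f+\sum_jc_jV\psi_j\Big).
\end{equation}
Then $(\psi_i,K_\lambda F)=(\psi_i,f)$. Pairing $(M_0+K_\lambda+\Pi)F=f+\sum c_jV\psi_j$ with $\psi_i$ gives $(\psi_i,F)=-c_i$. So $\Pi F=\sum c_jV\psi_j$, which means that $F=M_\lambda^{-1}f$.

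Put $n_f=\|f\|_X+\|c\|_\cA$, so that $\|F\|_X\les n_f$. By \eqref{D} and \eqref{easy},
$$\Big[\Iin\Big(F-D_0f-\sum c_jV\psi_j\Big)\Big]\les\mu^{2\eps}n_f .$$
By Lemma~\ref{lem:outer} and $F-f=-VG_\lambda F$, we have $[\Iout(F-f)]\les\mu^{\beta-2}n_f$. By \eqref{easy}, both $[\Iout c_jV\psi_j]$ and $[c_j(V\psi_j-m_j\delta_0)]$ are $O(\mu^\eps n_f)$. Adding these bounds,
\begin{equation}\label{master}
\big[M_\lambda^{-1}f-(m\cdot c)\,\delta_0-\Iin D_0f-\Iout f\big]\les\mu^\eps\big(\|f\|_X+\|c\|_\cA\big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:main} ii) and iii)]
For ii) take $f=VE_\lambda\delta_y=\f\lambda{\pi i}(K_\lambda-K_{-\lambda})\delta_y$. Lemmas~\ref{lem:X} and~\ref{lem:outer} give
$$\|f\|_X+[\Iin D_0f]+[\Iout f]\les\mu^{1+2\eps}.$$
By \eqref{Eker} and its version for $\partial_rE_\lambda$,
$$\|E_\lambda(|y|)\|_\cA\les\mu^3,\qquad\|E_\lambda(|z-y|)-E_\lambda(|y|)\|_\cA\les\mu^3\min(1,\mu|z|).$$
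Together with \eqref{pairing}, this shows that the right side of the equation for $c$ in \eqref{solve} is $m_iE_\lambda(|y|)+O_\cA(\mu^{3+\eps})$. By \eqref{Xi}, $\|c\|_\cA\les\mu$ and
$$m\cdot c=\lambda^{-2}\kappa\,E_\lambda(|y|)+O_\cA(\mu^{1+\eps}).$$
Now \eqref{master} gives $\|(W-I+Z)\Phi_\mu\delta_y\|_1\les\mu^\eps$, and \eqref{easy} gives $\|Z\Phi_\mu\delta_y\|_1\les1$, uniformly in $y$.

For iii) we have $m=0$ and $(\psi_i,f)=0$. Let $\|f\|_1=1$. Then $\|c\|_\cA\les|\log\mu|$ by \eqref{pairing} and \eqref{Xi}. Also $\|\Iout(f-D_0f)\|_1=\|\Iout TD_0f\|_1\les\mu^{\beta-2}$, because $|T(z,w)|\les\la z\ra^{-\beta}|z-w|^{-2}$. So \eqref{master} gives $[M_\lambda^{-1}f-D_0f]\les\mu^{\eps/2}$. Since $\int\Phi(\lambda/\mu)E_\lambda D_0f\,d\lambda=\Phi_\mu D_0f$, this is the claim.
\end{proof}

\subsection{Estimates at high energy}
For large $\mu$ we need a space on which $VG_\lambda$ is small. Let $Y$ consist of the sources $F(\lambda,x)=\int e^{i\lambda(\tau+|x|)}f(\tau,x)\,d\tau$, $\lambda\in\R$, for which
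$$\|F\|_Y=\sum_RR^{1/2+\eps}\int(R+|\tau|)^{3/2}\|f(\tau)\|_{L^2(A_R)}\,d\tau<\infty .$$
By \eqref{coneL1} with $y=0$,
\begin{equation}\label{IY}
\|\cI F\|_1\les\mu^{-1}\log(2\mu)\,\|F\|_Y,\qquad\mu\ge1 .
\end{equation}
Let $\tilde G_\lambda=\tilde\Phi(\lambda/\mu)G_\lambda$, where $\tilde\Phi\in C_c^\infty(0,\infty)$ equals one on $[\f12,2]$. The next lemma is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:high}
Let $\mu\ge1$, $g\in L^2(A_S)$, $\varphi(z)=\pm|z-y|$ and $\tau\in\R$. Put $d_0=S+|y|+|\tau|$ and $F=\one_{A_R}V\tilde G_\lambda(e^{i\lambda(\tau+\varphi)}g)$.
\begin{enumerate}[i)]
\item If $\tau=0$, or if $y=0$ and $\varphi=|z|$, then
$$\|F\|_Y\les\mu^{-1/2}R^{-\eps}S^{1/2}\log(2S)\,d_0^{3/2}\|g\|_2 .$$
\item In all cases $\|\cI F\|_1\les\mu^{-7/4}\log(2\mu)\,(RS)^4\,d_0^{3/2}\|g\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main} iv)]
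By part i) of the lemma, $\|V\tilde G_\lambda\|_{Y\to Y}\les\mu^{-1/2}$. So for large $\mu$ and $\lambda\in[\mu/2,2\mu]$, $M_\lambda^{-1}$ agrees with an operator $I+O(\mu^{-1/2})$ on $Y$.

Let $\rho=|x-y|$. Call $u$ a spherical wave if, for $\lambda\in[\mu/2,2\mu]$,
$$u(\lambda,x)=\sum_\pm\int e^{i\lambda(\tau\pm\rho)}f_\pm(\tau,x)\,d\tau,\qquad|f_\pm|\les\rho^{-3/2}\mu\la\mu\tau\ra^{-N}.$$
We have $\|V\rho^{-3/2}\|_{L^2(A_S)}\les S^{2-\beta}(S+|y|)^{-3/2}$. Hence \eqref{coneL1} gives
\begin{equation}\label{sph1}
\|\cI(Vu)\|_1\les\mu^{-1}\log\mu .
\end{equation}
Multiplication by $e^{i\lambda\tau}$ has norm $O(\la\tau\ra^{3/2})$ on $Y$. So Lemma~\ref{lem:high} i) gives
$$\|\one_{A_R}V\tilde G_\lambda\one_{A_S}Vu\|_Y\les\mu^{-1/2}(RS)^{-\eps}.$$
By \eqref{IY} it follows that $\|\cI((M_\lambda^{-1}-I)VG_\lambda Vu)\|_1\les\mu^{-2}\log\mu$. Using part ii) of the lemma as well,
$$\|\cI(VG_\lambda Vu)\|_1\les\log\mu\sum_{R,S}\min\big\{\mu^{-3/2}(RS)^{-\eps},\ \mu^{-7/4}(RS)^4\big\}.$$
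Thus, for some $\delta\in(0,\f12)$,
\begin{equation}\label{sph2}
\|\cI(M_\lambda^{-1}VG_\lambda Vu)\|_1\les\mu^{-3/2-\delta}.
\end{equation}

By \eqref{Eker}, $\mu^{-3/2}E_\lambda\delta_y$ is a spherical wave. Since
$$(W-I-W_1)\Phi_\mu\delta_y=\cI(M_\lambda^{-1}VG_\lambda VE_\lambda\delta_y),$$
the case $p=1$ follows from \eqref{sph1} and \eqref{sph2}.

For $p=\infty$ we pass to the transpose. We must show that
$$\|\cI(VG_\lambda\delta_y)\|_1\les\mu^{-1/2}\log\mu,\qquad\|\cI(M_\lambda^{-1}VG_\lambda VG_\lambda\delta_y)\|_1\les\mu^{-1-\delta}.$$
Write $G_\lambda\delta_y=\mu^{1/2}u+u'$, where $u'$ is the restriction to $\rho\le1/\mu$. Then $u$ is a spherical wave, and its contributions are covered by \eqref{sph1} and \eqref{sph2}. By \eqref{point}, $\|\cI(Vu')\|_1\les\mu^{-3}$. Finally, $u''=\mu^{3/2}G_\lambda Vu'$ is again a spherical wave. This follows from \eqref{Gker}, because $0\le|x-z|+\rho(z)-\rho(x)\le2/\mu$ when $\rho(z)\le1/\mu$, and
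$$\int_{\rho(z)\le1/\mu}\f{\la\mu(x-z)\ra^{1/2}}{|x-z|^2\rho(z)^2}\,dz\les(\mu\rho(x))^{-3/2}.$$
Therefore $M_\lambda^{-1}VG_\lambda Vu'=\mu^{-3/2}(Vu''-M_\lambda^{-1}VG_\lambda Vu'')$ contributes $O(\mu^{-5/2}\log\mu)$.
\end{proof}

\subsection{The Proofs of Theorems~\ref{thm:main} and~\ref{thm:high}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify \eqref{restate}. Shrink $\mu_0$ so that $\chi(\lambda^2)=1$ for $\lambda\le2\mu_0$, and let $\Theta=\sum_{\mu\le\mu_0}\Phi_\mu$. By Proposition~\ref{prop:main} i), $W\chi(H_0)-W\Theta$ is bounded on every $L^p$. The partial sums of $\Theta$ are uniformly bounded on $L^1$ and converge strongly on $L^2$.

\smallskip\noindent\emph{No resonance.} Here $Z=0$, so Proposition~\ref{prop:main} ii) gives $1\in\mathcal P$, and interpolation gives $[1,2]\subset\mathcal P$. Let $p>2$ and $q=p'$.

Suppose $\cN\subset L^q$. Choose $\zeta_j\in C_c$ with $(\psi_i,\zeta_j)=\delta_{ij}$, and put $Qf=f-\sum(\psi_j,f)\zeta_j$. Summing Proposition~\ref{prop:main} iii) over $\mu$ shows that $\Theta W^tQ$ is bounded on $L^1$. It is bounded on $L^2$, hence on $L^q$. Since $W^tP_e=0$ and $Q(I-P_e)=I-P_e$,
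$$\Theta W^t=\Theta W^tQ\,(I-P_e).$$
The projection $P_e$ is bounded on $L^q$, because $\cN\subset L^q\cap L^\infty$. So $p\in\mathcal P$.

Conversely let $p\in\mathcal P$. Then both $W\chi(H_0)$ and its adjoint are bounded on $L^q$. Choose $\chi_1\in C_c^\infty(\R)$ equal to $\chi^2$ on $[0,\infty)$ and vanishing at the negative eigenvalues of $H$. By \eqref{intertwine},
$$P_e=\chi_1(H)-W\chi(H_0)^2W^* .$$
For bounded $V$ and $\chi_1\in C_c^\infty$, the operator $\chi_1(H)$ is bounded on every $L^q$, $1\le q\le\infty$, see \cite{JNa}. Thus $P_e$ is bounded on $L^q$, and $\cN\subset L^q$.

\smallskip\noindent\emph{A resonance, $1<p<2$.} As in \cite{Y3}, the leading term is a singular integral. Write $Z=Z_0\kappa(|\nabla|)$, and let $\hat f\in C_c^\infty(\R^4\setminus\{0\})$. For $\operatorname{Im}r>0$, the integral $\int_0^\infty\lambda H_1^{(1)}(\lambda r)J_1(\lambda s)\,d\lambda$ is a constant multiple of $s\,r^{-1}(r^2-s^2)^{-1}$, see \cite[\S13.45]{Wat}. Hence
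$$Z_0f(x)=\f{c}{u}\int_0^\infty\f{u'f^*(u')}{u-u'+i0}\,du',\qquad u=|x|^2,$$
where $f^*(u')$ is the mean of $f$ over $|y|^2=u'$. The radial measure is $u\,du$, and the Hilbert transform is bounded on $L^p(\R,|u|^{1-p}du)$ for $1<p<2$, see \cite{HMW}. So $Z_0$ is bounded on $L^p$ in this range. By Mikhlin's theorem so are $Z\Theta$ and, uniformly in $\mu$, $Z\Phi_\mu$.

The operators $W\Phi_\mu$ are uniformly bounded on $L^2$, and also on $L^1$ by Proposition~\ref{prop:main} ii). Thus $(W-I+Z)\Phi_\mu$ is $O(1)$ on $L^q$ for each $q\in(1,2)$, and $O(\mu^\eps)$ on $L^1$. By interpolation these operators are summable on $L^p$ for $1\le p<2$. Hence $(1,2]\subset\mathcal P$.

\smallskip\noindent\emph{A resonance, $p=1$.} We use the test from \cite{CMY}. Let $\theta(\lambda)=\sum_{\mu'\le\mu\le\mu_0}\Phi(\lambda/\mu)$. If $1\in\mathcal P$, then $Z\theta(|\nabla|)$ is bounded on $L^1$ uniformly in $\mu'$. Take a Schwartz function $f$ with $\hat f=1$ on $B_{2\mu_0}$. The Fourier transform of $Z\theta(|\nabla|)f$ at $\xi=0$ is a nonzero constant times $\int\kappa(\lambda)\theta(\lambda)\lambda^{-1}d\lambda$. This grows like $\log\log(1/\mu')$, a contradiction.

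\smallskip\noindent\emph{A resonance, $p>2$.} Suppose $p\in\mathcal P$. Take $\psi\in\cN\setminus L^2$, and $f\in C_c$ with $P_ef=0$ and $(f,\psi)=1$. Then $\chi(H_0)W^*f\in L^{p'}$. By \eqref{intertwine} and Bernstein's inequality, for small $\eta$,
$$\|\one_{[-\eta^2,\eta^2]}(H)f\|_2=\|\one_{[0,\eta]}(|\nabla|)W^*f\|_2\les\eta^{2-4/p}.$$
Let $u(x)=\chi(|\eta^2x|^2)\psi(x)$. From $|\psi|\les\la x\ra^{-2}$ and $|\nabla\psi|\les\la x\ra^{-3}$ we get $\|u\|_2\les|\log\eta|^{1/2}$ and $\|Hu\|_2\les\eta^4$. Splitting the spectrum at $|H|=\eta^2$ gives
$$1=(f,u)\les\eta^{2-4/p}|\log\eta|^{1/2}+\eta^2,$$
which is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
The first claim follows by summing Proposition~\ref{prop:main} iv) and using i). The equivalence is then immediate.

a) By \eqref{AH} and Plancherel's theorem, $\int\|\la x\ra^{-1}e^{it|\nabla|}f\|_2^2\,dt\les\|f\|_2^2$. Since $\lambda G_\lambda=i\int_0^\infty e^{i\lambda t}\cos(t|\nabla|)\,dt$, it follows that
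$$\int_0^\infty\big(\|\la x\ra^{-1}E_\lambda f\|_2^2+\|\la x\ra^{-1}\lambda G_\lambda f\|_2^2\big)\,d\lambda\les\|f\|_2^2 .$$
Hence $\|W_1\Phi_\mu\|_{2\to2}\les\mu^{-1}$. Interpolating with Proposition~\ref{prop:main} iv) gives a negative power of $\mu$ when $|\f1p-\f12|<\f13$.

b), c) Yajima \cite{Y1} proved that $W_1$ is bounded on every $L^p$ under \eqref{Vfour}. He used the formula
$$W_1f(x)=c\int_{S^3}\int_{t>-2x\cdot\theta}k_V(t,\theta)\,f\big(x-2(x\cdot\theta)\theta-t\theta\big)\,dt\,d\theta,$$
where $k_V(t,\theta)=\int_0^\infty\hat V(r\theta)e^{-itr/2}r^2\,dr$. It gives $\|W_1\|_{p\to p}\les\|k_V\|_{L^1(\R\times S^3)}$. In case b) we may assume $s\le1$. The map $h\mapsto\one_{r>0}\,r^2\la r\ra^{-1/2}h(r\theta)$ is bounded from $H^s(\R^4)$ to $L^2(S^3;H^s(\R))$. This is clear for $s=0$, follows from Hardy's inequality for $s=1$, and holds in between by interpolation. Taking $h=\la\xi\ra^{1/2}\hat V$, we obtain
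$$\|k_V\|_{L^1}\les\|\la t\ra^sk_V\|_{L^2}\les\|\la x\ra^s(1-\Delta)^{1/4}V\|_2 .\qedhere$$
\end{proof}

\section{Remarks On The Decay Assumption}\label{sec:sharp}

The obstruction at $\beta=\f52$ is reflection from distant oscillations of Wigner--von Neumann type. We write $W[U]$ for the wave operator with potential $U$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
After a dilation we may assume $\chi=1$ on $[0,4]$. Let $f$ be radial, with $\hat f$ smooth, supported in $\f12<|\xi|<2$, and equal to one on $|\xi|=1$. Then $W\chi(H_0)f=Wf$.

Fix $\ell\in\{0,1,2,3\}$. Let $V_0=-b^2\one_{B_1}$, where $b$ is a positive zero of $J_\ell$; for the regular case let $V_0=0$. Bessel functions of distinct nonnegative integer orders have no common positive zero \cite[\S15.28]{Wat}. So for $V_0\ne0$, the space $\cN$ of $H_0+V_0$ consists exactly of the functions $u_0(r)Y(\theta)$, where $Y$ is a spherical harmonic of degree $\ell$ and $u_0(r)=r^{-2-\ell}$ for $r\ge1$.

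Take $0\neq\zeta\in C_c^\infty(1,2)$ real, and a rapidly increasing sequence $R_j$. Put $h_j(r)=-\f14R_j^{-\beta}\zeta(r/R_j)\cos2r$ and
$$V_j=\f{h_j''-(1+2\ell)h_j'/r}{1+h_j}=R_j^{-\beta}\zeta(r/R_j)\cos2r+O(R_j^{-\beta-1}),\qquad V=\sum_{j\ge0}V_j .$$
The functions $u_0(1+\sum h_j)Y$ solve $H\psi=0$. If $R_1$ is large, then $\|\la x\ra^2(V-V_0)\|_\infty$ is small, so the kernel of the Fredholm operator $I+VG_0$ cannot gain dimension. Thus $V$ has the same threshold type as $V_0$, and $\ell=0,1,2,3$ give the four types.

Let $U=V_0+\dots+V_{j-1}$ and $R=R_j$. Error terms below may depend on $U$, since $R$ is chosen after $U$. We have $W[U]f=\int e_U(\lambda)\,d\lambda$ with $e_U=(I+G_\lambda U)^{-1}E_\lambda f$. Let $\mathcal R_\lambda$ be the outgoing resolvent of $H_0+U$. By \eqref{AH} and the resolvent identity, $\mathcal R_\lambda$ has norm $O(R)$ on $L^2(B_{4R})$, and $\|e_U\|_{L^2(B_{4R})}=O(R^{1/2})$. Hence in $L^2(B_{4R})$
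\begin{equation}\label{born}
W[U+V_j]f=W[U]f-\int\mathcal R_\lambda V_je_U\,d\lambda+O(R^{5/2-2\beta}).
\end{equation}

Outside the support of $U$ we have $e_U=\f\lambda{\pi i}\hat f(\lambda)P_\lambda(r)$, where $P_\lambda=\alpha(\lambda)G_\lambda-G_{-\lambda}$ and $\alpha$ is smooth. In particular $W[U]f$ decreases rapidly. For $2R<r<4R$, the radial Green function gives
$$\int\mathcal R_\lambda V_je_U\,d\lambda=c\iint\lambda^{-1}\hat f(\lambda)G_\lambda(r)P_\lambda(r')^2V_j(r')r'^3\,dr'\,d\lambda,$$
with an absolute constant $c\ne0$. The terms containing $\alpha$ have phases $\lambda r$ and $\lambda(r+2r')$, and are $O(R^{-N})$. Put $h(s)=\int e^{i\lambda s}\lambda^{1/2}\hat f(\lambda)\,d\lambda$. By the asymptotics of the Hankel function, the remaining term is
$$c'r^{-3/2}\int h(r-2r')V_j(r')\,dr'+O(R^{-5/2-\beta})=\f{\pi c'}2\,r^{-3/2}R^{-\beta}\zeta\Big(\f r{2R}\Big)e^{ir}+O(R^{-5/2-\beta}),$$
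where $c'\ne0$ is absolute. As $\beta>2$, the error in \eqref{born} is $o(R^{1/2-\beta})$. So H\"older's inequality gives, for $R$ large and all $1\le p\le2$,
$$\|W[U+V_j]f\|_{L^p(2R<|x|<4R)}\ge c''R^{4/p-3/2-\beta},$$
with $c''>0$ independent of $j$.

By \eqref{stat}, $W[V]f\in L^2_{\rm loc}$ depends continuously on $V$ in the norm $\|\la x\ra^2V\|_\infty$. If $R_{j+1}$ is large enough, the lower bound therefore holds for $W[V]f$ with $c''/2$ in place of $c''$. Summing over $j$ shows that $W[V]f\notin L^p$ when $4/p\ge\beta+\f32$.
\end{proof}

\begin{rmk}
We do not determine the exact range of $p$ when $\beta\le\f52$, and we do not claim that the interval in Theorem~\ref{thm:high} a) is optimal. Unbounded potentials, which are allowed in \cite{Y3}, are not considered here.
\end{rmk}

\appendix
\section{Integral Estimates}\label{sec:app}

For $v$ as in Lemma~\ref{lem:cone}, \eqref{Gker} gives
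\begin{equation}\label{vpoint}
|v(t,x)|\les\int\f{\la\mu(x-z)\ra^{1/2}}{|x-z|^2}\,\f{\mu\,|g(z)|}{\la\mu(t-\varphi(z)-|x-z|)\ra^N}\,dz .
\end{equation}
By \eqref{AH} and Plancherel's theorem in $t$, for $\mu S\ge1$,
\begin{equation}\label{vsmooth}
\|v\|_{L^2(\R\times B_S)}\les\mu^{-1/2}(RS)^{1/2}\|g\|_2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
By scaling we may take $\mu=1$, so that $R\ge1$. Put $L=|y|$, $\Lambda=(R+L)d$ and $\omega_0=|t^2-\rho^2|/\Lambda+1/R$. Note that
\begin{equation}\label{Lam}
|t|+L+R\les\Lambda/R .
\end{equation}

\smallskip\noindent\emph{Step 1: free waves.} Let $\varphi=\rho$. For this step move the origin to $y$, so that $\rho=|z|$ and $g$ is supported in a ball $B$ of radius $R$. For $b\in C_c^\infty(\R^4\setminus\{0\})$ define
$$\widehat{U_bg}(\xi)=b(\xi)\int\mathsf e(\xi,z)g(z)\,dz,\qquad\mathsf e(\xi,z)=e^{i|\xi|(t-\rho)-i\xi\cdot z}.$$
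We claim that
\begin{equation}\label{free}
\|\omega_0^{1/2}U_bg\|_2\les\|g\|_2 .
\end{equation}
There are two basic bounds for functions supported in $2B$:
\begin{equation}\label{two}
\|U_bg\|_2\les R^{1/2}\|g\|_2,\qquad\|U_b\nabla g\|_2\les\|g\|_2 .
\end{equation}
The first is the trace estimate in \eqref{AH}, applied on each sphere $|\xi|=\lambda$. For the second, note that $U_b^*h(z)=u(\rho(z)-t,z)$, where $u(t')=e^{it'|\nabla|}\bar b(-i\nabla)h$ solves the wave equation. The quantity $\f12\|\nabla U_b^*h\|_2^2$ is the energy flux of $u$ through a light cone. It is at most the total energy, which is $O(\|h\|_2^2)$.

Direct differentiation gives
\begin{align*}
(t^2+\Delta_\xi)\mathsf e&=(t-\rho)\Big(2\rho+2\f{\xi\cdot z}{|\xi|}+\f{3i}{|\xi|}\Big)\mathsf e,\\
\Delta_z\mathsf e&=-\f{|\xi|^2}{\rho}\Big(2\rho+2\f{\xi\cdot z}{|\xi|}+\f{3i}{|\xi|}\Big)\mathsf e .
\end{align*}
Thus $|\xi|^2(t^2+\Delta_\xi)\mathsf e=-\rho(t-\rho)\Delta_z\mathsf e$. Consequently
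$$(t^2-|x|^2)U_bg=-U_{b/|\xi|^2}\Delta\big(\rho(t-\rho)g\big)+\sum_iU_{b_i}(q_ig).$$
The finite sum collects the terms in which a derivative falls on $b$, and each $q_i$ is one of $1$, $t-\rho$, $z_j$. On $2B$ we have $|\rho(t-\rho)|\les\Lambda$. By \eqref{Lam}, $|q_i|$ and $|\nabla(\rho(t-\rho))|$ are $O(\Lambda/R)$ there. So \eqref{two} yields
$$\|\omega_0U_bg\|_2\les\|\nabla g\|_2+R^{-1/2}\|g\|_2,\qquad\operatorname{supp}g\subset2B .$$

Let $\zeta$ be a cutoff supported in $2B$, equal to one on $B$, with $|\nabla\zeta|\les1/R$. Put $\|g\|_{(s)}=\|(R^{-1}-\Delta)^{s/2}g\|_2$. We have just shown that $\|\omega_0U_b\zeta g\|_2\les\|g\|_{(1)}$ for all $g$. On the other hand, any $g$ can be written as $R^{-1/2}g_0+\operatorname{div}g_1$ with $\|g_0\|_2+\|g_1\|_2\les\|g\|_{(-1)}$. So \eqref{two} gives $\|U_b\zeta g\|_2\les\|g\|_{(-1)}$. Complex interpolation between these two bounds proves \eqref{free}.

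\smallskip\noindent\emph{Step 2: proof of \eqref{coneL2}.} Let $\Psi\in C_c^\infty(0,\infty)$ equal one near the support of $\Phi$. The operators $(1-\Psi(|\nabla|))G_\lambda$ are uniformly bounded on $L^2$ for $\lambda\in\operatorname{supp}\Phi$. As $\omega\le1$, this part of $v$ is harmless. The other part is $\int\hat\Phi(t')u(t-t')\,dt'$, where
$$u(t)=\int_{\varphi(z)<t}\Psi(|\nabla|)\f{\sin\big((t-\varphi(z))|\nabla|\big)}{|\nabla|}\delta_z\;g(z)\,dz .$$
Apply \eqref{free} to $g\one_{\varphi<t}$, using conjugation for the second half wave and replacing $t$ by $-t$ if $\varphi=-\rho$. This gives $\|\omega_0(t)^{1/2}u(t)\|_2\les\|g\|_2$. By \eqref{Lam}, $\omega_0(t,x)\les\la t'\ra^2\omega_0(t-t',x)$. Since $\hat\Phi$ decreases rapidly, \eqref{coneL2} follows.

\smallskip\noindent\emph{Step 3: proof of \eqref{coneL1}.} Conjugation exchanges $G_\lambda$ with $G_{-\lambda}$ and $(\varphi,t)$ with $(-\varphi,-t)$, so it suffices to bound $\|v(t)\|_1$. Let $\Sigma$ be the shell $\big||x|-|t-\varphi(0)|\big|\le4R$. Off $\Sigma$ we have $|t-\varphi(z)-|x-z||\ge2R$ for $z\in B_R$. By \eqref{vpoint}, the $L^1$ norm of $v(t)$ off $\Sigma$ is $O(R^{-N}d^{3/2}\|g\|_1)$. In view of \eqref{coneL2} and $|\Sigma|\les Rd^3$, it remains to show that
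\begin{equation}\label{vol}
\int_\Sigma\f{\Lambda\,dx}{|t^2-\rho^2|+\Lambda/R}\les Rd^3\log(2R).
\end{equation}

Suppose $L\ge R$, so that $\Lambda\approx Ld$. Write $x=r\theta$, and let $\theta_1$ be the component of $\theta$ along $y$. Then $\rho^2=r^2+L^2-2rL\theta_1$, and $\theta_1$ has bounded density on $S^3$. As $r\les d$, the angular integral is $O(\Lambda(rL)^{-1}\log(2R))$. Integrating against $r^3dr$ over an interval of length $O(R)$ gives \eqref{vol}.

Suppose $L<R$, so that $\Lambda\approx Rd$. On $\Sigma$ we have $\rho\les d$. In polar coordinates about $y$, with $u=\rho^2$, the integral is at most a constant times
$$Rd\int_{0\le u\les d^2,\ |u-t^2|\les Rd}\f{u\,du}{|t^2-u|+d}\les Rd^3\log(2R).\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
Let $v$ be the wave of Lemma~\ref{lem:cone}, with cutoff $\tilde\Phi$ and with $g$ supported in $B_S$. Put $L=|y|$ and normalize $\|g\|_2=1$. Then $\tilde G_\lambda(e^{i\lambda\varphi}g)=\f1{2\pi}\int e^{i\lambda t}v(t)\,dt$. By Young's and Minkowski's inequalities,
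\begin{equation}\label{young}
\Big\|\f{\la\mu x\ra^{1/2}}{|x|^2}*|g|\Big\|_{L^2(B_R)}\les\mu^{1/2}R^{1/2}S^2 .
\end{equation}

\smallskip\noindent\emph{Part i).} Put $f(s,x)=v(s+|x|,x)$. Since $|V|\les R^{-5/2-2\eps}$ on $A_R$, it suffices to prove
\begin{equation}\label{goal}
\int(R+|s+\tau|)^{3/2}\|f(s)\|_{L^2(A_R)}\,ds\les\mu^{-1/2}R^2S^{1/2}\log(2S)\,d_0^{3/2}.
\end{equation}

Suppose first that $S\le16R$. On $|s-\varphi(0)|\le4S$ we have $R+|s+\tau|\les Rd_0/S$. Cauchy--Schwarz and \eqref{vsmooth} bound this part by $\mu^{-1/2}R^2S^{-1/2}d_0^{3/2}$. On the complement, $|t-\varphi(z)-|x-z||\ge\f12|s-\varphi(0)|$ for $t=s+|x|$. There \eqref{vpoint} and \eqref{young} give the bound $(\mu S)^{-N}R^2d_0^{3/2}$.

Now let $S>16R$, so that $|x-z|\approx S$ for $x\in A_R$ and $z\in A_S$. Let $g_t$ be the restriction of $g$ to the set $|t-\varphi(z)-|z||\le4R$. Write $v(t)=v'(t)+v''(t)$, where $v'(t)$ is the value at time $t$ of the wave generated by $g_t$. By \eqref{vpoint},
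$$|v''(s+|x|,x)|\les\f{\mu^{3/2}}{S^{3/2}}\int_{|s-\varphi(z)-|z||\ge3R}\f{|g(z)|\,dz}{\la\mu(s-\varphi(z)-|z|)\ra^N}.$$
Since $\|g\|_1\les S^2$, the contribution of $v''$ to \eqref{goal} is $O((\mu R)^{-N}S^{1/2}d_0^{3/2})$.

For $v'$ we apply \eqref{coneL2} at each time, with radius $S$:
$$\iint\omega|v'|^2\,dx\,dt\les\mu^{-2}\int\|g_t\|_2^2\,dt\les\mu^{-2}R .$$
Also $v'(s+|x|,x)=0$ for $x\in A_R$ unless $|s-\varphi(0)|\le4S$, and in this range $d\approx S$. Let $\Omega(s)$ be the infimum of $\omega(s+|x|,x)$ over those $x\in A_R$ with $g_{s+|x|}\neq0$. By Cauchy--Schwarz, \eqref{goal} will follow from
\begin{equation}\label{last}
\int_{|s-\varphi(0)|\le4S}\f{(R+|s+\tau|)^3}{\Omega(s)}\,ds\les d_0^3\,S\,\big(\mu R+\log(2S)\big).
\end{equation}

If $y=0$ and $\varphi=|z|$, then $g_t\ne0$ forces $t\ge\f34S$, while $\rho(x)\le S/16$. So $\Omega\gtrsim1$, and \eqref{last} holds.

If $\tau=0$, put $\sigma=||s|-L|\le4S$. The set $\sigma\le4R$ has measure $O(R)$ and $\Omega\ge(\mu S)^{-1}$, so it contributes $O(d_0^3S\mu R)$. For $\sigma>4R$ and $t=s+|x|$, we have $||t|-\rho|\ge\sigma/2$ and $|t|+\rho\gtrsim|s|+R$. Hence
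$$\f{(R+|s|)^3}{\Omega(s)}\les(R+|s|)^3\Big(1+\f{(S+L)S}{\sigma(|s|+R)}\Big)\les d_0^3\Big(1+\f S\sigma\Big).$$
Integrating over $4R<\sigma\le4S$ proves \eqref{last}.

\smallskip\noindent\emph{Part ii).} Let $R_*=\max(R,S)$. We decompose $v$ along cones with vertex above $y$, using outgoing cones for $t>0$ and incoming cones for $t<0$. With $f_\pm(s,x)=(\one_{\pm t>0}\,v)(s\pm\rho(x),x)$,
$$F=\f1{2\pi}\sum_\pm\int e^{i\lambda(\tau+s\pm\rho)}\,\one_{A_R}Vf_\pm(s,\cdot)\,ds ,$$
and $|s|=||t|-\rho|$ on the support of $f_\pm$. By \eqref{coneL1},
$$\|\cI F\|_1\les\mu^{-1}\log(2\mu R_*)\,R_*^2\,d_0^{3/2}\sum_\pm\int\la s/R_*\ra^{3/2}\|f_\pm(s)\|_{L^2(B_{R_*})}\,ds .$$
We show that the last integral is $O(\mu^{-3/4}R_*^{3/2})$.

Where $|t-\varphi(0)|\ge4R_*$, we have $|t-\varphi(z)-|x-z||\gtrsim|s|+R_*$. By \eqref{vpoint} and \eqref{young}, this region contributes $O((\mu R_*)^{-N})$.

In the remaining region $|s|\le5R_*$. The part $|s|\le\mu^{-1/2}$ contributes $O(\mu^{-3/4}R_*)$, by Cauchy--Schwarz and \eqref{vsmooth}. For the rest we use \eqref{coneL2} with radius $R_*$. We have $|t^2-\rho^2|=|s|(|t|+\rho)$. Here $|t|+\rho\ge|s|$ always, and $|t|+\rho\ge L/2$ if $L\ge2R_*$. So $\omega\gtrsim s^2/R_*^2$ in either case. Integrating the square of \eqref{coneL2} over $|t-\varphi(0)|\le4R_*$, we bound this part by
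$$\Big(\int_{|s|\ge\mu^{-1/2}}\f{R_*^2}{s^2}\,ds\Big)^{1/2}\mu^{-1}R_*^{1/2}\les\mu^{-3/4}R_*^{3/2}.\qedhere$$
\end{proof}

\end{document}
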